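\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{X}{X}[section]
\newtheorem{theorem}[X]{Theorem}
\newtheorem{proposition}[X]{Proposition}
\newtheorem{lemma}[X]{Lemma}
\newtheorem{corollary}[X]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[X]{Remark}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand\Aut{\operatorname{Aut}}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\Sh{\operatorname{Sh}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\ad{\mathrm{ad}}
\newcommand\Af{\mathbb{A}_{f}}
\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}

\begin{document}
\title{Descent without Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be an algebraically closed field of infinite transcendence degree over $k$. This note proves that, when $k$ is algebraically closed, \emph{every} descent system on a scheme of finite type over $\Omega$ is effective. When $k$ is only perfect, a descent system on a quasiprojective variety is effective exactly when a Zariski dense set of points have open stabilizers. For a Shimura variety, we determine which descent systems, canonical or not, are effective. All of them are if and only if the group is adjoint.
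\end{abstract}

\maketitle

Milne (1999, Theorem 2.3) proved that canonical descent systems on Shimura varieties are effective, which completed the passage from Langlands's Conjugacy Conjecture to the existence of canonical models; see also Moonen 1998. The difficulty is the continuity hypothesis in the descent theorem of Weil 1956: the system must already be split over a finitely generated extension of the base field. Milne checks this by finding finitely many points that have open stabilizers and are fixed simultaneously by no nontrivial automorphism of the variety. Such a set need not exist for other varieties (the affine plane has none), or for other descent systems. For a recent account of the theory, see Milne 2024.

In this note, I determine how much continuity has to be assumed. Let $\Omega$ be algebraically closed, of any characteristic, and of infinite transcendence degree over $k$. If $k$ is algebraically closed, the answer is none: every descent system on every scheme of finite type over $\Omega$ is effective (Theorem \ref{main}). If $k$ is perfect, a descent system on a quasiprojective variety is effective if and only if the points with open stabilizer are Zariski dense, whatever the automorphisms of the variety may be (Theorem \ref{dense}). In characteristic zero, Theorem \ref{fields} lists the extensions $\Omega/k$ for which effectivity is automatic, and shows that the first result is best possible. For Shimura varieties, Theorem \ref{shimura} decides the effectivity of an arbitrary descent system over an arbitrary subfield of $\CC$. The word ``canonical'' can be deleted from Milne's theorem if and only if the group is adjoint.

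The closest earlier results that I know are the following. Rovinsky showed that finite-dimensional semilinear representations of $\Aut(\Omega/k)$ are trivial provided they are continuous, for $k$ algebraically closed of characteristic zero and countably infinite transcendence degree (see Rovinsky 2005). Automatic continuity, in the form of small index theorems, was proved by Lascar (1992) for countable fields and by Lascar and Shelah (1993) for uncountable cardinalities $\lambda=\lambda^{<\lambda}$. The simplicity of $\Aut(\CC/\bar{\QQ})$ (Lascar 1997) gives Theorem \ref{main} for the extension $\CC/\bar{\QQ}$ when the variety has only finitely many automorphisms. The proof below uses none of these results and has no restriction on cardinalities. It does borrow an idea from the cocycle rigidity of higher-dimensional shifts (Schmidt 1995; Chung and Jiang 2017), namely, that two distant points of $\ZZ^{2}$ are joined by two paths that stay far apart.

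Section 1 collects the facts about fields that are needed, Section 2 treats general varieties, and Section 3 Shimura varieties.

\subsubsection*{Notations and Conventions}

These follow Milne 1999. Varieties are geometrically reduced and of finite type, and may be reducible. We write $A(\Omega/L)$ for the group of $L$-automorphisms of $\Omega$, and $\bar{k}$ for the algebraic closure of $k$ in $\Omega$. A subgroup of $A(\Omega/k)$ is \emph{open} if it contains $A(\Omega/L)$ for some $L$ finitely generated over $k$. Base change along $\sigma$ is written $V\mapsto\sigma V$. The standard facts on spreading out schemes and morphisms of finite presentation (EGA IV, \S8) are used without comment.

\section{Transcendence Bases.}

Throughout this section, $k\subset\Omega$ are algebraically closed fields, the transcendence degree $\kappa$ of $\Omega$ over $k$ is infinite, and $\Gamma=A(\Omega/k)$. A \emph{basis} means a transcendence basis over $k$. For a basis $B$ of $\Omega$, let $\Gamma_{B}$ be the group of $\sigma\in\Gamma$ with $\sigma B=B$. It maps onto $\Sym(B)$ with kernel $A(\Omega/k(B))$.

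For $S\subset\Omega$, let $\Omega_{S}$ be the algebraic closure of $k(S)$ in $\Omega$; we say that $S$ \emph{spans} $\Omega_{S}$. If $S,T\subset B$, then $\Omega_{S}$ and $\Omega_{T}$ are linearly disjoint over $\Omega_{S\cap T}$. In particular, for each $x\in\Omega$ there is a smallest $S_{x}\subset B$ with $x\in\Omega_{S_{x}}$, and it is finite.

\begin{lemma}\label{spec}
Let $T\subset B$, and let $\Sigma$ be a finite subset of $\Omega$. There is a homomorphism of $\Omega_{T}$-algebras $s\colon\Omega_{T}[\Sigma]\rightarrow\Omega_{T}$ such that $s(\Sigma\cap\Omega_{S})\subset\Omega_{S\cap T}$ for all $S\subset B$.
\end{lemma}

\begin{proof}
For $x\in\Sigma$, choose a nonzero $g_{x}\in k[S_{x}]$ such that $x$ is integral over $k[S_{x}][1/g_{x}]$. As $k$ is infinite, we can give the variables in $B\smallsetminus T$ values in $k$ so that no $g_{x}$ becomes zero. This defines a homomorphism $\Omega_{T}[B\smallsetminus T][1/\prod g_{x}]\rightarrow\Omega_{T}$. Because $\Omega_{T}$ is algebraically closed, it extends to the integral extension generated by $\Sigma$. The image of $x$ is a root of a monic polynomial with coefficients in $k(S_{x}\cap T)$.
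\end{proof}

The independence statement (\ref{product}) in the next proof is a form of the higher amalgamation property of algebraically closed fields, familiar in model theory (cf.\ Chatzidakis and Hrushovski 1999).

\begin{lemma}\label{lift}
A free action of a torsion-free group $\Delta$ on $B$ extends to an action on $\Omega$ by $k$-automorphisms. Any two extensions are conjugate by an element of $A(\Omega/k(B))$.
\end{lemma}

\begin{proof}
Let $K_{0}$ be the perfect closure of $k(B)$, and let $K_{n}$ be the composite of $K_{0}$ and the fields $\Omega_{S}$ with $S\subset B$, $|S|\leq n$. Then $\Omega=\bigcup K_{n}$. For $S$ finite and nonempty, let $\partial\Omega_{S}$ be the composite of the perfect closure of $k(S)$ and the $\Omega_{S'}$ with $S'\subsetneq S$. It is perfect, and so $\Omega_{S}$ is Galois over it. I claim that, for $n\geq1$, restriction is an isomorphism
\begin{equation}\label{product}
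\Gal(K_{n}/K_{n-1})\longrightarrow\prod_{|S|=n}\Gal(\Omega_{S}/\partial\Omega_{S}).
\end{equation}
It is injective with closed image, so it suffices to show that the image contains each factor. Fix $S$, and let $L$ be the composite of $\partial\Omega_{S}$ and all $\Omega_{T}$ with $T$ finite and $T\not\supset S$. This field contains $K_{n-1}$ and the fields occurring in the other factors, so we need only show that $\Omega_{S}\cap L=\partial\Omega_{S}$. Write an element $x$ of the intersection as $p/q$, where $p$ and $q$ are polynomials over $\partial\Omega_{S}$ in finitely many elements $y_{j}\in\Omega_{T_{j}}$, $T_{j}\not\supset S$. Lemma \ref{spec} gives an $\Omega_{S}$-homomorphism $s$ to $\Omega_{S}$, defined on the $y_{j}$ and on $1/q$, with $s(y_{j})\in\Omega_{S\cap T_{j}}\subset\partial\Omega_{S}$. Hence $x=s(p)/s(q)\in\partial\Omega_{S}$, proving the claim.

Let $\delta$ be a $k$-automorphism of $K_{n-1}$ preserving $B$. Any extension of $\delta$ to $\Omega$ preserves $K_{n}$. Thus (\ref{product}) shows that the extensions of $\delta$ to $K_{n}$ correspond bijectively to the families of isomorphisms $\Omega_{S}\rightarrow\Omega_{\delta S}$, $|S|=n$, agreeing with $\delta$ on $\partial\Omega_{S}$.

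The action of $\Delta$ extends uniquely to $K_{0}$. Suppose it has been extended to $K_{n-1}$. The stabilizer of an $n$-element subset of $B$ is finite, hence trivial. For one $S$ in each orbit of such subsets and each $\delta\in\Delta$, choose an isomorphism $j_{\delta,S}\colon\Omega_{S}\rightarrow\Omega_{\delta S}$ agreeing with $\delta$ on $\partial\Omega_{S}$, with $j_{1,S}$ the identity. Letting $\delta$ act on $\Omega_{\varepsilon S}$ as $j_{\delta\varepsilon,S}\circ j_{\varepsilon,S}^{-1}$ extends the action to $K_{n}$. This proves existence.

Every extension of the action from $K_{n-1}$ to $K_{n}$ arises in this way. If $j$ and $j'$ give two extensions, then the automorphisms $j'_{\delta,S}\circ j_{\delta,S}^{-1}$ of the fields $\Omega_{\delta S}$ define an element of $\Gal(K_{n}/K_{n-1})$ conjugating the first into the second. Given two actions on $\Omega$, we therefore find successively $\nu_{n}\in\Gal(\Omega/K_{n-1})$ such that they agree on $K_{n}$ after the first is conjugated by $\nu_{n}\cdots\nu_{1}$. These products converge in $\Gal(\Omega/K_{0})$ to the required element.
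\end{proof}

Call a permutation of $B$ a \emph{shift} if it has $\kappa$ orbits, all infinite, and call an element of $\Gamma_{B}$ a shift if it acts on $B$ as one.

\begin{corollary}\label{embed}
Let $\sigma\in\Gamma_{B}$ be a shift, let $\Delta$ be a countable torsion-free group, and let $1\neq\delta\in\Delta$. There is a homomorphism $\Delta\rightarrow\Gamma_{B}$ sending $\delta$ to $\sigma$ and every nontrivial element to a shift. In particular, $\Delta$ acts freely on $B$.
\end{corollary}

\begin{proof}
Let $\Delta$ act freely on $B$ with $\kappa$ orbits. Its nontrivial elements act as shifts, and all shifts are conjugate in $\Sym(B)$, so we may suppose that $\delta$ and $\sigma$ agree on $B$. Extend the action to $\Omega$ by Lemma \ref{lift}, and then conjugate it, using the same lemma for the group $\langle\delta\rangle$.
\end{proof}

To compare two bases, we use a third that is generic with respect to both. The construction follows the method of Fra\"{\i}ss\'{e}.

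\begin{proposition}\label{generic}
For any two bases $B_{1}$ and $B_{2}$ of $\Omega$, there is a basis $C$ such that
\begin{enumerate}
\item some element of $\Gamma_{C}$ maps $B_{1}$ onto $B_{2}$, and
\item no nonempty finite subset of $C$ is stable under $\Gamma_{B_{1}}\cap\Gamma_{C}$.
\end{enumerate}
\end{proposition}

\begin{proof}
There is an algebraically closed $k_{0}\subset k$ of cardinality at most $\kappa$ such that $k_{0}(B_{1})$ and $k_{0}(B_{2})$ have the same algebraic closure $\Omega_{0}$ in $\Omega$. The fields $k$ and $\Omega_{0}$ are linearly disjoint over $k_{0}$, and $\Omega$ is algebraic over their composite. Hence transcendence bases of $\Omega_{0}/k_{0}$ are bases of $\Omega$, and elements of $A(\Omega_{0}/k_{0})$ extend to elements of $\Gamma$. We may therefore assume that $|\Omega|=\kappa$.

A \emph{frame} $(F,X,Y)$ is an algebraically closed extension $F$ of $k$ with two bases $X$ and $Y$; it is \emph{finite} if they are finite. An \emph{embedding} of frames is a $k$-homomorphism taking the first basis into the first and the second into the second. A \emph{subframe} is an algebraically closed subfield spanned both by a subset of $X$ and by a subset of $Y$. The intersection of two subframes is a subframe, over which they are linearly disjoint, and the algebraic closure of their composite is also a subframe. Say that $(\Omega,B,C)$ is \emph{rich} if:
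\begin{enumerate}
\item[(R1)] each finite subset of $\Omega$ lies in a finite subframe;
\item[(R2)] for each finite subframe $E$, each finite frame $(E',X',Y')$ having $E$ as a subframe, and each $D\subset B$ with $|D|<\kappa$, there is an embedding $\iota\colon(E',X',Y')\rightarrow(\Omega,B,C)$ that is the identity on $E$ and has $\iota(X'\smallsetminus E)\cap D=\emptyset$.
\end{enumerate}

\emph{Step 1: an isomorphism $\varphi\colon F_{1}\rightarrow F_{2}$ between subframes of transcendence degree $<\kappa$ of two rich frames extends to an isomorphism of the rich frames.} Let $x\in\Omega$, let $E'$ be a finite subframe of the first frame containing $x$, and put $E=E'\cap F_{1}$. By (R2), with $D$ the first basis of $F_{2}$, the restriction $\varphi|E$ extends to an embedding $\iota$ of $E'$ in the second frame such that $\iota E'\cap F_{2}=\varphi E$. By linear disjointness, $\iota$ and $\varphi$ combine to an isomorphism $E'\cdot F_{1}\rightarrow\iota E'\cdot F_{2}$. Any extension of it to the algebraic closures is an isomorphism of subframes, defined at $x$. The transcendence degree has increased by a finite amount, so we can go back and forth in $\kappa$ steps, taking unions at limit ordinals.

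\emph{Step 2: there is a $C$ such that $(\Omega,B_{1},C)$ and $(\Omega,B_{2},C)$ are both rich.} A \emph{task} is a finite frame $(E',X',Y')$ with $E'\subset\Omega$, together with a subframe $(E,X,Y)$ of it. There are $\kappa$ tasks. List them as $(t_{\alpha})_{\alpha<\kappa}$ so that each occurs $\kappa$ times, and list $\Omega$ as $(x_{\alpha})_{\alpha<\kappa}$. Starting from the empty set, we build an algebraically independent set in $\kappa$ stages, adding finitely many elements at each stage. Let $C_{\alpha}$ be the set built before stage $\alpha$. We shall arrange that, when $\delta$ is zero or a limit ordinal, $\Omega_{C_{\delta}}$ is spanned by a subset of $B_{1}$ and also by a subset of $B_{2}$.

At stage $\alpha=\delta+n$, with $\delta$ of this kind and $n$ finite, do the following, first for $i=1$ and then for $i=2$. The current set differs from $C_{\delta}$ by finitely many elements. Thus we can add finitely many more so that the field $F$ it spans contains $x_{\alpha}$ and is spanned by a subset of $B_{i}$. Next, if the task $t_{\alpha}$ has $X\subset B_{i}$ and $Y$ contained in the current set, \emph{perform} it: choose an $E$-homomorphism $\iota\colon E'\rightarrow\Omega$ sending $X'\smallsetminus X$ into $B_{i}\smallsetminus F$, and add $\iota(Y'\smallsetminus Y)$ to the set. This is possible because $F$ has transcendence degree $<\kappa$. The enlarged set is algebraically independent, and the field it spans, say $F_{\alpha,i}$, is again spanned by a subset of $B_{i}$. The requirement at limit ordinals follows on taking unions. The final set $C$ is a basis of $\Omega$.

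Fix $i$. We check by induction that, for $\delta\leq\kappa$ zero or a limit, $\Omega_{C_{\delta}}$ is a directed union of finite subframes of $(\Omega,B_{i},C)$; the case $\delta=\kappa$ is (R1). Only the passage from $\delta$ to $\delta+\omega$ needs proof. Let $X$ and $Y$ be the finite sets of elements of $B_{i}$ and of $C$ that lie in $F_{\delta+n,i}$ but not in $\Omega_{C_{\delta}}$. Each is algebraic over the other over $\Omega_{C_{\delta}}$, and hence over every sufficiently large finite subframe $E\subset\Omega_{C_{\delta}}$. The algebraic closures of the fields $E(X)$ are then finite subframes with union $F_{\delta+n,i}$, as required.

In (R2), we may suppose that $E\subset E'\subset\Omega$, so that we have a task. It is performed for $B_{i}$ at $\kappa$ stages, and the resulting sets $\iota(X'\smallsetminus X)$ are pairwise disjoint. One of them misses $D$.

\emph{Step 3.} Step 1, applied to the identity map of $k$, gives (a). For (b), let $S\subset C$ be finite, and let $E'$ be a finite subframe of $(\Omega,B_{1},C)$ containing it. By (R2) with $E=k$, there is an embedding $\iota$ of $E'$ in this frame with $\iota E'\cap E'=k$. By Step 1 it extends to an element of $\Gamma_{B_{1}}\cap\Gamma_{C}$, which moves $S$ to a set disjoint from $S$.
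\end{proof}

\section{Descent of Varieties.}

Let $\Omega$ be an algebraically closed field, $k$ a subfield, and $V$ a scheme of finite type over $\Omega$. Recall that a \emph{descent system} on $V$ over $k$ consists of isomorphisms $f_{\sigma}\colon\sigma V\rightarrow V$, one for each $\sigma\in A(\Omega/k)$, satisfying $f_{\sigma\tau}=f_{\sigma}\circ\sigma f_{\tau}$. Nothing is assumed about the way in which $f_{\sigma}$ depends on $\sigma$. A \emph{model} of $V$ over a subfield $F$ is a scheme $W$ of finite type over $F$ with an isomorphism $f\colon W_{\Omega}\rightarrow V$. A model over $k$ \emph{splits} $\sigma$ if $f_{\sigma}=f\circ(\sigma f)^{-1}$, and the system is \emph{effective} if one model over $k$ splits every $\sigma$. The group $A(\Omega/k)$ acts on $V(\Omega)$ by $\sigma\ast P=f_{\sigma}(\sigma P)$.

\begin{theorem}\label{main}
Let $k\subset\Omega$ be algebraically closed fields with $\Omega$ of infinite transcendence degree over $k$. Every descent system over $k$ on a scheme of finite type over $\Omega$ is effective. Moreover, $W\mapsto W_{\Omega}$ is an equivalence from the category of schemes of finite type over $k$ to the category of schemes of finite type over $\Omega$ endowed with a descent system.
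\end{theorem}

Until the end of the proof, we keep the notation of Section 1, and we fix $V$, the system $(f_{\sigma})$, and a basis $B$.

An \emph{$F$-structure} on $V$ is an isomorphism class of models over $F$. Two structures $(W,f)$ and $(W',f')$ \emph{agree over} a field $L$ containing their base fields if $f'^{-1}\circ f$ is defined over $L$. This relation is transitive. An element $\sigma\in\Gamma$ takes the $F$-structure $M=(W,f)$ to the $\sigma F$-structure $\sigma M=(\sigma W,f_{\sigma}\circ\sigma f)$. This is an action of $\Gamma$, and if $M$ and $M'$ agree over $L$, then $\sigma M$ and $\sigma M'$ agree over $\sigma L$.

A $k$-structure $(W,f)$ is fixed by $\sigma$ if and only if the automorphism
\[
\rho(\sigma)=f^{-1}\circ f_{\sigma}\circ\sigma f
\]
of $W_{\Omega}$ is defined over $k$. On the stabilizer of the structure, $\rho$ is a homomorphism to $\Aut(W)$. Its kernel consists of the $\sigma$ that the structure splits, and so these form a group.

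\begin{lemma}\label{meet}
Let $S,T\subset B$, and let $W$ and $W'$ be schemes of finite type over $\Omega_{S\cap T}$. A morphism $u\colon W_{\Omega}\rightarrow W'_{\Omega}$ that is defined over $\Omega_{S}$ and over $\Omega_{T}$ is defined over $\Omega_{S\cap T}$.
\end{lemma}

\begin{proof}
The morphism comes from a morphism $u_{1}$ over $\Omega_{S\cap T}[\Sigma_{1}]$, with $\Sigma_{1}\subset\Omega_{S}$ finite, and from a morphism $u_{2}$ over $\Omega_{T}$. These become equal over $\Omega_{T}[\Sigma]$ for some finite $\Sigma\supset\Sigma_{1}$. Base change by the homomorphism $s$ of Lemma \ref{spec} leaves $u_{2}$ unchanged, and turns $u_{1}$ into a morphism defined over $\Omega_{S\cap T}$.
\end{proof}

Thus, when $W$ and $W'$ are schemes over $k$, there is a smallest $S\subset B$ such that $u$ is defined over $\Omega_{S}$. It is finite, and we call it the \emph{support} of $u$ in $B$. In the same way, a pair of $k$-structures has a support in $B$, which is empty if and only if they are equal. \emph{An element of $\Gamma_{B}$ that fixes both structures preserves their support.}

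\begin{lemma}\label{three}
Let $S_{0},S_{1},S_{2}$ be disjoint subsets of $B$, and let $M_{j}$ be an $\Omega_{S_{j}}$-structure on $V$ for $j=0,1,2$. If $M_{i}$ and $M_{j}$ agree over $\Omega_{S_{i}\cup S_{j}}$ for all $i,j$, then there is a $k$-structure that agrees with $M_{1}$ over $\Omega_{S_{1}}$ and with $M_{2}$ over $\Omega_{S_{2}}$.
\end{lemma}

\begin{proof}
Write $M_{j}=(W_{j},\varphi_{j})$, $u_{ji}=\varphi_{j}^{-1}\circ\varphi_{i}$, and $T=S_{1}\cup S_{2}$. Spread $W_{0}$ out to a scheme $\mathcal{W}$ over $k[\Sigma_{0}]$, with $\Sigma_{0}\subset\Omega_{S_{0}}$ finite. For $j=1,2$, spread $u_{j0}$ out to an isomorphism between $\mathcal{W}$ and $W_{j}$ over $\Omega_{S_{j}}[\Sigma_{j}]$, with $\Sigma_{j}$ finite and $\Sigma_{0}\subset\Sigma_{j}\subset\Omega_{S_{0}\cup S_{j}}$. The identity $u_{20}=u_{21}\circ u_{10}$ holds over $\Omega_{T}[\Sigma]$ for some finite $\Sigma\supset\Sigma_{1}\cup\Sigma_{2}$.

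The homomorphism $s$ of Lemma \ref{spec} maps $k[\Sigma_{0}]$ to $k$ and $\Omega_{S_{j}}[\Sigma_{j}]$ to $\Omega_{S_{j}}$. Base change by $s$ therefore gives a scheme $W$ over $k$ and isomorphisms $v_{j}\colon W_{\Omega_{S_{j}}}\rightarrow W_{j}$ with $v_{2}=u_{21}\circ v_{1}$. Over $\Omega$ we have $\varphi_{1}\circ v_{1}=\varphi_{2}\circ v_{2}$, and this isomorphism makes $W$ into the required model.
\end{proof}

\begin{lemma}\label{plane}
A subgroup of $\Gamma_{B}$ that is isomorphic to $\ZZ^{2}$ and acts freely on $B$ fixes some $k$-structure on $V$.
\end{lemma}

\begin{proof}
Identify $B$ with $\ZZ^{2}\times J$, and write $\Omega(D)=\Omega_{D\times J}$ for $D\subset\ZZ^{2}$. Let $e_{1},e_{2}$ be the standard generators. There is a structure $M$ over $\Omega(D)$ for some finite $D$. Choose a square $Q=[-r,r]^{2}\cap\ZZ^{2}$ so large that $M$ agrees with both $e_{1}M$ and $e_{2}M$ over $\Omega(Q)$. Then $aM$ and $(a+e_{i})M$ agree over $\Omega(a+Q)$ for every $a\in\ZZ^{2}$. It follows that $aM$ and $bM$ agree over $\Omega(P+Q)$ whenever $P$ is a lattice path from $a$ to $b$.

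Put $m=2r+2$ and $a_{j}=(jm,jm)$ for $j=0,1,2$. For $i\neq j$, let $P$ and $P'$ be the two paths from $a_{i}$ to $a_{j}$ along the boundary of the square having these points as opposite corners. Then
\[
(P+Q)\cap(P'+Q)=(a_{i}+Q)\cup(a_{j}+Q).
\]
By Lemma \ref{meet}, $a_{i}M$ and $a_{j}M$ agree over $\Omega((a_{i}+Q)\cup(a_{j}+Q))$. Lemma \ref{three} now gives a $k$-structure $N$ that agrees with $a_{j}M$ over $\Omega(a_{j}+Q)$ for $j=1,2$.

Let $e$ be $e_{1}$ or $e_{2}$, and put $Q^{+}=Q\cup(e+Q)$. For $j=1,2$, consecutive terms of the sequence
\[
N,\quad a_{j}M,\quad(a_{j}+e)M,\quad eN
\]
agree over $\Omega(a_{j}+Q^{+})$. The sets $a_{1}+Q^{+}$ and $a_{2}+Q^{+}$ are disjoint, and so $eN=N$ by Lemma \ref{meet}.
\end{proof}

\begin{lemma}\label{shift}
A shift $\sigma\in\Gamma_{B}$ fixes exactly one $k$-structure $N(\sigma)$, and $N(\sigma)$ splits $\sigma$.
\end{lemma}

\begin{proof}
Existence follows from Corollary \ref{embed} and Lemma \ref{plane}. Uniqueness holds because a shift preserves no nonempty finite subset of $B$.

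The group $H$ of Higman 1951 is nontrivial and finitely generated, and has no nontrivial finite quotient. It is torsion-free, being built from torsion-free groups by amalgamation. By Corollary \ref{embed}, we can embed $H\times\ZZ$ in $\Gamma_{B}$ so that $\sigma\in H$ and the generator $t$ of $\ZZ$ is a shift. By uniqueness, $H$ fixes $N(t)=(W,f)$, and so $N(t)=N(\sigma)$ and we have a homomorphism $\rho\colon H\rightarrow\Aut(W)$. But a finitely generated group of automorphisms of a scheme of finite type over a field is residually finite (Bass and Lubotzky 1983). Hence $\rho(H)=1$.
\end{proof}

Uniqueness shows that $N(\tau\sigma\tau^{-1})=\tau N(\sigma)$ for all $\tau\in\Gamma_{B}$. In particular, commuting shifts fix the same $k$-structure.

\begin{proposition}\label{onebasis}
There is a $k$-structure $N_{B}$ on $V$ that splits every element of $\Gamma_{B}$.
\end{proposition}

\begin{proof}
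We first show that $N(\sigma)=N(\sigma')$ if the shifts $\sigma$ and $\sigma'$ agree on $B$. Let $\Phi$ be the free group on $a,b$. Use Corollary \ref{embed} to map $\Phi\times\ZZ$ to $\Gamma_{B}$ with $a\mapsto\sigma$, and let $\tau$ be the image of $b$. Some shift commutes with both $\sigma$ and $\tau$, and so $N(\sigma)=N(\tau)$. Now $a\mapsto\sigma'$, $b\mapsto\tau$ is a second extension to $\Omega$ of the same free action of $\Phi$ on $B$. By Lemma \ref{lift}, there is a $\nu\in\Gamma_{B}$ with $\nu\sigma\nu^{-1}=\sigma'$ and $\nu\tau\nu^{-1}=\tau$. Hence
\[
N(\sigma')=\nu N(\sigma)=\nu N(\tau)=N(\tau)=N(\sigma).
\]
We may therefore write $N(\pi)$ for a shift $\pi\in\Sym(B)$. If two shifts in $\Sym(B)$ commute, and $\sigma,\tau$ are lifts of them, then $\tau N(\sigma)=N(\tau\sigma\tau^{-1})=N(\sigma)$, and so $N(\tau)=N(\sigma)$.

Fix a shift $\pi\in\Sym(B)$, and let $\Gamma'$ be the group of elements of $\Gamma_{B}$ split by $N(\pi)$. By Lemma \ref{shift}, it contains every lift of every shift $\pi'$ with $N(\pi')=N(\pi)$. In particular, it contains the kernel of $\Gamma_{B}\rightarrow\Sym(B)$. It remains to show that its image $\bar{\Gamma}'$ is the whole of $\Sym(B)$.

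Let $Y\subset B$ be such that $Y$ and its complement are each a union of $\kappa$ orbits of $\pi$. We can identify $B$ with $Y\times\ZZ$ so that $Y=Y\times\{0\}$ and $\pi=(\pi|Y)\times1$. For $g\in\Sym(Y)$ and $I\subset\ZZ$, let $g_{I}$ act as $g\times1$ on $Y\times I$ and trivially elsewhere. Suppose that $I$ and $\ZZ\smallsetminus I$ are infinite, and let $u$ be a permutation of $\ZZ$ whose orbits are these two sets. Then
\[
\pi,\qquad1\times u,\qquad g_{I}\circ(1\times u)
\]
are shifts, and each commutes with the next. Thus all three lie in $\bar{\Gamma}'$, and so does $g_{I}$. On taking for $I$ the nonnegative and then the positive integers, we find that $g_{\{0\}}\in\bar{\Gamma}'$. Hence $\Sym(Y)\subset\bar{\Gamma}'$.

Finally, partition $B$ into three sets $Y_{1},Y_{2},Y_{3}$, each a union of $\kappa$ orbits of $\pi$. The groups $\Sym(Y_{1}\cup Y_{2})$ and $\Sym(Y_{2}\cup Y_{3})$ lie in $\bar{\Gamma}'$, and they generate $\Sym(B)$ (Dixon, Neumann, and Thomas 1986, p.~580).
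\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\sigma\in\Gamma$, and let $C$ be the basis given by Proposition \ref{generic} for $B_{1}=B$ and $B_{2}=\sigma B$. The group $\Gamma_{B}\cap\Gamma_{C}$ fixes both $N_{B}$ and $N_{C}$, and so preserves their support in $C$. By (b) of that proposition, the support is empty. Thus $N_{B}=N_{C}$, and this structure splits all elements of $\Gamma_{B}$ and of $\Gamma_{C}$. By (a), $\sigma\in\Gamma_{C}\cdot\Gamma_{B}$. Hence $N_{B}$ splits $\sigma$, and as $\sigma$ was arbitrary, the system is effective.

The functor is faithful. It is full because a morphism $W_{\Omega}\rightarrow W'_{\Omega}$ fixed by $\Gamma$ has empty support.
\end{proof}

\begin{remark}
As morphisms descend, so do group laws, group actions, subschemes, and vector bundles. For example, every finite-dimensional semilinear representation of $\Gamma$ over $\Omega$, continuous or not, has a basis of fixed vectors.
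\end{remark}

\subsection*{Base fields that are not algebraically closed.}

From now on $k$ is perfect. We shall use finite Galois descent in the following form (Weil 1956, Theorem 3), which holds in any transcendence degree:
\begin{enumerate}
\item[(G)] a descent system over $k$ on a quasiprojective variety is effective if its restriction to $A(\Omega/k')$ is effective for some finite extension $k'$ of $k$.
\end{enumerate}

\begin{corollary}\label{inflate}
Assume that $\Omega$ has infinite transcendence degree over $k$. For every descent system $(f_{\sigma})$ over $k$ on a scheme $V$ of finite type, there are a model $(W,f)$ of $V$ over $\bar{k}$ and a descent system $(g_{\sigma})_{\sigma\in\Gal(\bar{k}/k)}$ on $W$ such that $f_{\sigma}=f\circ g_{\sigma|\bar{k}}\circ(\sigma f)^{-1}$ for all $\sigma$.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, some $\bar{k}$-structure $(W,f)$ splits every element of $A(\Omega/\bar{k})$. By Lemma \ref{shift}, it is the only $\bar{k}$-structure fixed by this group. The group is normal in $A(\Omega/k)$, and so the structure is fixed by $A(\Omega/k)$. This says that each $g_{\sigma}=f^{-1}\circ f_{\sigma}\circ\sigma f$ is defined over $\bar{k}$. The $g_{\sigma}$ satisfy the cocycle condition and are trivial on $A(\Omega/\bar{k})$, and so they depend only on $\sigma|\bar{k}$.
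\end{proof}

The next theorem removes the rigidity hypothesis from Corollary 1.2 of Milne 1999, and the resulting condition is necessary as well as sufficient. Note that no single open subgroup is required to fix all the points in question.

\begin{theorem}\label{dense}
Assume that $\Omega$ has infinite transcendence degree over the perfect field $k$. A descent system over $k$ on a quasiprojective variety $V$ is effective if and only if the points of $V(\Omega)$ with open stabilizer in $A(\Omega/k)$ are Zariski dense in $V$.
\end{theorem}

\begin{proof}
If the system is effective, every point has open stabilizer. For the converse, take $W$ and $(g_{\sigma})$ as in Corollary \ref{inflate}. Spreading out and specializing a projective embedding of $V$ shows that $W$ is a locally closed subvariety of some $\mathbb{P}^{N}_{\bar{k}}$. Choose a model of $W$ over a finite extension $k_{1}$ of $k$, use it to identify $\sigma W$ with $W$ for $\sigma$ in $\mathfrak{g}=\Gal(\bar{k}/k_{1})$, and put $d_{\sigma}=\sigma^{-1}g_{\sigma}\in\Aut(W)$. Then
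\begin{equation}\label{cocycle}
\sigma\ast P=\sigma(d_{\sigma}P),\qquad d_{\sigma\tau}=(\tau^{-1}d_{\sigma})\circ d_{\tau}.
\end{equation}
By (G), it suffices to prove that $d_{\sigma}=1$ on an open subgroup of $\mathfrak{g}$.

Let $D$ be the set of $P\in W(\bar{k})$ such that $d_{\sigma}P=P$ for all $\sigma$ in some open subgroup of $\mathfrak{g}$. Each automorphism of $W$ is fixed by an open subgroup, and so (\ref{cocycle}) shows that $\sigma\mapsto d_{\sigma}P$ is locally constant on $\mathfrak{g}$ for $P\in D$. If $P\in W(\Omega)$ has open stabilizer, then $\sigma\ast P=P=\sigma P$ for all $\sigma\in A(\Omega/L)$, for some $L$ finitely generated over $k_{1}$. Thus $d_{\sigma}P=P$ for $\sigma$ in the image $\Gal(\bar{k}/L\cap\bar{k})$ of this group, which is open. These $d_{\sigma}$ are defined over $\bar{k}$, and so they fix every $\bar{k}$-point in the closure of the image of $P$ in $W$. It follows that $D$ is dense in $W$.

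Every automorphism $d$ of $W$ is given on a dense open subset by forms $p_{0},\ldots,p_{N}$ of a common degree. (Choose forms on each irreducible component, multiply them by a form of suitable degree vanishing on exactly the other components, and add.) At \emph{every} point $P$ of $W$, the vector $(p_{i}(P))$ is then a multiple, possibly zero, of a coordinate vector of $dP$. Let $\mathfrak{g}_{n}$ be the set of $\sigma$ for which $d_{\sigma}$ can be given by forms of degree $n$. By the Baire category theorem, the closure of some $\mathfrak{g}_{n}$ has nonempty interior. For this $n$, choose a finite $D_{n}\subset D$ such that a form of degree $2n$ vanishing on $D_{n}$ vanishes on $W$. There are a $\sigma_{0}\in\mathfrak{g}_{n}$ and an open subgroup $U$ such that $\mathfrak{g}_{n}\cap\sigma_{0}U$ is dense in $\sigma_{0}U$, the group $U$ fixes $d_{\sigma_{0}}$, and $d_{\sigma}$ agrees with $d_{\sigma_{0}}$ on $D_{n}$ for all $\sigma\in\sigma_{0}U$.

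Let $\sigma\in\mathfrak{g}_{n}\cap\sigma_{0}U$, and let $(p_{i})$ and $(p'_{i})$ be forms of degree $n$ giving $d_{\sigma}$ and $d_{\sigma_{0}}$. The forms $p_{i}p'_{j}-p_{j}p'_{i}$ vanish on $D_{n}$, hence on $W$, and so $d_{\sigma}=d_{\sigma_{0}}$. By local constancy, we now have $d_{\sigma}P=d_{\sigma_{0}}P$ for all $P\in D$ and \emph{all} $\sigma\in\sigma_{0}U$. Since $D$ is dense, $d_{\sigma}=d_{\sigma_{0}}$ on $\sigma_{0}U$, and (\ref{cocycle}) gives $d_{u}=1$ for $u\in U$.
\end{proof}

\begin{theorem}\label{fields}
Let $\Omega$ be algebraically closed of characteristic zero, and let $k$ be a subfield. The following are equivalent:
\begin{enumerate}
\item every descent system over $k$ on every quasiprojective variety over $\Omega$ is effective;
\item $k$ is algebraically closed or real closed, and the transcendence degree of $\Omega$ over $k$ is zero or infinite.
\end{enumerate}
\end{theorem}

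\begin{proof}
That (b) implies (a) follows from Theorem \ref{main} and (G).

Suppose that $\Omega$ has a finite nonempty transcendence basis $x_{1},\ldots,x_{n}$ over $k$, and put $K=k(x_{1},\ldots,x_{n})$. For $\sigma\in A(\Omega/k)$, the ratio $m(\sigma)=[L:\sigma K]/[L:K]$ does not depend on the common finite extension $L$ of $K$ and $\sigma K$, and $m$ is a homomorphism to $\QQ^{\times}$ (the modulus; see Rovinsky 2005, \S1). Let $\sigma$ permute two points through the parity of $\operatorname{ord}_{2}m(\sigma)$. An element of $A(\Omega/\bar{k})$ that squares $x_{1}$ and fixes the other $x_{i}$ interchanges the points, and so this descent system is not effective.

Suppose next that $k$ is neither algebraically closed nor real closed, so that $k(\sqrt{-1})\neq\bar{k}$. Then some finite extension $k'$ of $k$ has a $\ZZ_{p}$-extension for some $p$ (cf.\ Whaples 1957). Indeed, we can choose $p$ and $k'\supset k(\sqrt{-1},\mu_{p})$ so that $k'$ has a cyclic extension of degree $p$, and hence an element $a$ that is not a $p$th power. If $k'(\mu_{p^{\infty}})\neq k'$, it is a $\ZZ_{p}$-extension; otherwise $k'(a^{1/p^{\infty}})$ is one. On composing with a $\QQ$-linear retraction $\QQ_{p}\rightarrow\QQ$, we get a homomorphism $\chi\colon\Gal(\bar{k}/k')\rightarrow\QQ$ with infinite image. The rule $\sigma\ast x=\sigma x+\chi(\sigma)$ defines a descent system over $k'$ on the affine line. Inducing from $A(\Omega/k')$ to $A(\Omega/k)$ gives a descent system over $k$ on a disjoint union of $[k':k]$ lines. The origin of the first line is fixed by $A(\Omega/\bar{k})$ but has an infinite orbit, which is impossible for an effective system.
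\end{proof}

\begin{remark}
In the first example, both points have open stabilizer. Thus Theorem \ref{dense}, like Theorem \ref{main}, fails in finite positive transcendence degree.
\end{remark}

\subsection*{Application to moduli problems.}

We use the terminology of Milne 1999, \S1. The following statement dispenses with the hypothesis on automorphisms in Theorem 1.4 there.

\begin{corollary}
Assume that $\Omega$ has characteristic zero and infinite transcendence degree over $k$. Let $(\mathcal{M},\sim,(g_{\sigma}))$ be a moduli problem rational over $k$ that has a quasiprojective solution $(V,\alpha)$ over $\Omega$. It always has a solution over $\bar{k}$. It has a solution over $k$ if and only if the points $\alpha(m)$, for those $m\in\mathcal{M}(\Omega)$ whose class is fixed by an open subgroup of $A(\Omega/k)$, are Zariski dense in $V$.
\end{corollary}

\begin{proof}
By uniqueness of the solution over $\Omega$, there is a descent system on $V$ with $\sigma\ast\alpha(m)=\alpha(g_{\sigma}m)$, and a solution over a subfield is a model splitting it. Apply Theorems \ref{main} and \ref{dense}.
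\end{proof}

\section{Descent of Shimura Varieties.}

Now $\Omega=\CC$. Let $(G,X)$ be a Shimura datum (Deligne 1979, 2.1.1) with reflex field $E$, let $Z$ be the centre of $G$, and let $\Sh=(\Sh_{K})_{K}$ be the associated pro-variety with its action of $G(\Af)$. The level $K$ will always be neat. Then $\Aut(\Sh_{K})$ is finite (Milne 1999, Lemma 2.2). The points of $\Sh$ are the classes $[x,a]$, where $[x,a]=[x',a']$ if and only if $x'=qx$ and $a'\in qaZ(\QQ)^{-}$ for some $q\in G(\QQ)$ (Deligne 1979, 2.1.10); here $Z(\QQ)^{-}$ is the closure of $Z(\QQ)$ in $Z(\Af)$. Write $\bar{g}$ for the image of $g$ in $G^{\ad}$. Put $G^{\ad}(\QQ)^{+}=G^{\ad}(\QQ)\cap G^{\ad}(\RR)^{+}$, and let $G(\QQ)_{+}$ be its inverse image in $G(\QQ)$.

Models of $\Sh$, and descent systems on it, are required to be compatible with the action of $G(\Af)$. A descent system on $\Sh$ is effective if and only if the systems it induces on the $\Sh_{K}$ are (Milne 1999, Remark 2.1). We use the existence of the canonical model over $E$ (Milne 1983, 1999), and write $(c_{\sigma})_{\sigma\in A(\CC/E)}$ for its descent system.

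Let $\Lambda$ be the group of automorphisms of $\Sh$ that commute with $G(\Af)$. Give it the topology defined by the kernels of the maps $\Lambda\rightarrow\Aut(\Sh_{K})$. The next lemma is close to known descriptions of the automorphisms of Shimura varieties (Milne and Shih 1981); I include a proof of the form that is needed.

\begin{lemma}\label{lambda}
The rule $\lambda_{b}[x,a]=[\bar{b}x,ba]$ defines an isomorphism
\[
\{b\in G(\Af)\mid\bar{b}\in G^{\ad}(\QQ)^{+}\}\big/G(\QQ)_{+}Z(\QQ)^{-}\longrightarrow\Lambda.
\]
The elements of $\Lambda$ are defined over $E$ on the canonical model. The group $\Lambda$ is trivial if $G$ is adjoint, and otherwise it contains an element of prime order.
\end{lemma}

\begin{proof}
For $b$ as in the statement, conjugation by $\bar{b}$ is an automorphism of $(G,X)$, and $\lambda_{b}$ is the induced automorphism of $\Sh$ followed by the Hecke operator $b$. Both are defined over $E$ (Deligne 1971, 5.4). The map $b\mapsto\lambda_{b}$ is a homomorphism to $\Lambda$, and the description of the points of $\Sh$ shows that its kernel is as stated.

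Let $\lambda\in\Lambda$. Fix a connected component $X^{+}$ of $X$ and a point $x_{0}\in X^{+}$. By real approximation, every point of $\Sh$ has a representative in $X^{+}\times G(\Af)$; write $\lambda[x_{0},1]=[y_{0},b]$ with $y_{0}\in X^{+}$. The maps $x\mapsto[x,1]_{K}$ and $x\mapsto[x,b]_{K}$ from $X^{+}$ are universal coverings of components of $\Sh_{K}$. Hence $\lambda$ lifts uniquely to a holomorphic automorphism $\varphi$ of $X^{+}$ with $\varphi(x_{0})=y_{0}$, and by uniqueness $\varphi$ does not depend on $K$. Thus $\lambda[x,a]=[\varphi(x),ba]$ for all $x\in X^{+}$ and $a\in G(\Af)$. For $q\in G(\QQ)_{+}$, the equality $[qx,q]=[x,1]$ now gives
\begin{equation}\label{conj}
\bar{b}\bar{q}\bar{b}^{-1}\in G^{\ad}(\QQ),\qquad\varphi(qx)=(\bar{b}\bar{q}\bar{b}^{-1})\varphi(x).
\end{equation}
The elements $\bar{q}$ are dense in $G^{\ad}(\RR)^{+}$, and hence Zariski dense in $G^{\ad}$. Therefore conjugation by the component $\bar{b}_{p}$ is an automorphism of $G^{\ad}$ that is defined over $\QQ$ and independent of $p$. It is inner, and so $\bar{b}\in G^{\ad}(\QQ)$.

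Regard $X^{+}$ as a component of the $G^{\ad}(\RR)$-conjugacy class $X^{\ad}$. By (\ref{conj}) and continuity, $\psi=\bar{b}^{-1}\circ\varphi$ is a $G^{\ad}(\RR)^{+}$-equivariant holomorphic isomorphism from $X^{+}$ onto a component of $X^{\ad}$. For $y\in X^{\ad}$ and $z\in\CC^{\times}$, the element $h_{y}(z)$ of $G^{\ad}(\RR)^{+}$ fixes $y$ and acts on the tangent space there by a scalar that does not depend on $y$. Hence $h_{x}(z)$ and $h_{\psi(x)}(z)$ both fix $\psi(x)$ and have the same differential there, and so they act in the same way on its component. Both are trivial in the compact factors of $G^{\ad}_{\RR}$, and so they are equal. Thus $\psi(x)=x$. It follows that $\bar{b}$ preserves $X^{+}$, whence $\bar{b}\in G^{\ad}(\QQ)^{+}$ (Deligne 1979, 1.2.7), and $\lambda=\lambda_{b}$.

If $Z=1$, the formula gives $\Lambda=1$. In general it gives $Z(\Af)/Z(\QQ)^{-}\subset\Lambda$. Suppose $Z\neq1$, and choose a prime $\ell$ with $Z[\ell]\neq1$. Then $Z[\ell](\QQ_{p})\neq1$ for infinitely many $p$, and so $Z(\Af)$ has infinitely many elements of order $\ell$. Let $U$ be the intersection of $Z(\QQ)$ with a compact open subgroup of $Z(\Af)$. It is finitely generated, and by the congruence theorem for units (Chevalley 1951) its closure is $U\otimes\hat{\ZZ}$. Therefore $Z(\QQ)^{-}/Z(\QQ)\simeq U\otimes(\hat{\ZZ}/\ZZ)$ is torsion-free, and the elements of order $\ell$ in $Z(\QQ)^{-}$ lie in the finite group $Z[\ell](\QQ)$. Thus some element of order $\ell$ survives in $\Lambda$.
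\end{proof}

Let $(f_{\sigma})$ be a descent system on $\Sh$ over a subfield $k$ of $\CC$, which need not contain $E$. Define
\[
\chi\colon A(\CC/kE)\rightarrow\Lambda,\qquad\chi(\sigma)=f_{\sigma}\circ c_{\sigma}^{-1}.
\]
By Lemma \ref{lambda}, $c_{\sigma}\circ\sigma\lambda=\lambda\circ c_{\sigma}$ for $\lambda\in\Lambda$. The cocycle condition on $A(\CC/kE)$ therefore says precisely that $\chi$ is a homomorphism. When $k\supset E$, we obtain in this way a bijection from the descent systems over $k$ to the homomorphisms $A(\CC/k)\rightarrow\Lambda$.

\begin{theorem}\label{shimura}
Let $(f_{\sigma})$ be any descent system on $\Sh(G,X)$ over any subfield $k$ of $\CC$.
\begin{enumerate}
\item It is effective if and only if $\chi$ factors through a continuous homomorphism $\Gal(\bar{k}/kE)\rightarrow\Lambda$.
\item If $\CC$ has infinite transcendence degree over $k$, then $\chi$ always factors through $\Gal(\bar{k}/kE)$, and the system is effective if and only if there is one point of $\Sh(G,X)$ whose image in each $\Sh_{K}$ has open stabilizer.
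\item If $G$ is adjoint, the system is effective.
\end{enumerate}
If $G$ is not adjoint, then $\Sh(G,X)$ has noneffective descent systems over every number field containing $E$.
\end{theorem}

\begin{proof}
(a) Let $\chi_{K}$ be the composite of $\chi$ with $\Lambda\rightarrow\Aut(\Sh_{K})$. The condition says that each $\chi_{K}$ is trivial on $A(\CC/L)$ for some finite extension $L$ of $kE$. If it holds, the canonical model of $\Sh_{K}$ splits $(f_{\sigma,K})$ over $L$, and (G) applies.

Conversely, let $S_{K}$ be a model over $k$ splitting $(f_{\sigma,K})$, and let $u$ be the resulting isomorphism over $\CC$ from $S_{K}$ to the canonical model. Then $\chi_{K}(\sigma)=u\circ(\sigma u)^{-1}$. As $\Aut(\Sh_{K})$ is finite, $u$ has a finite orbit under $A(\CC/kE)$. The smallest field of definition $L\supset kE$ of its graph is finitely generated over $kE$, and is fixed pointwise by the stabilizer of $u$. Hence $L$ is finite over $kE$, and $\chi_{K}$ is trivial on $A(\CC/L)$.

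(b) By Theorem \ref{main}, the system is effective over $\bar{k}$, and so (a) shows that $\chi$ is trivial on $A(\CC/\bar{k})$. The condition on the point is clearly necessary. Suppose that $P$ satisfies it. For $g\in G(\Af)$, an element $\sigma$ fixing the image of $P$ at level $gKg^{-1}$ fixes the image of $Pg$ at level $K$. The images of the points $Pg$ are Zariski dense in $\Sh_{K}$ (Deligne 1971, 5.2), and so Theorem \ref{dense} applies at each level.

(c) Here $\Lambda=1$, and so this follows from (a).

Finally, let $G$ be nonadjoint and let $k\supset E$ be a number field. By Lemma \ref{lambda}, $\Lambda$ contains $\ZZ/\ell\ZZ$ for some prime $\ell$. The group $\Gal(\bar{k}/k)$ has the quotient $(\ZZ/\ell\ZZ)^{\mathbb{N}}$, which carries a nonzero linear form vanishing on the dense subgroup of finitely supported sequences. This gives a discontinuous homomorphism $\Gal(\bar{k}/k)\rightarrow\Lambda$, and by (a) the corresponding descent system is not effective.
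\end{proof}

\begin{remark}
\begin{enumerate}
\item The proof of the criterion by one point in (b) does not use the canonical model, or the finiteness of $\Aut(\Sh_{K})$. For a canonical descent system, the reciprocity law shows that every special point satisfies the criterion. This recovers Theorem 2.3 of Milne 1999.
\item For $k\supset E$, the models of $\Sh(G,X)$ over $k$ are classified by the continuous homomorphisms $\Gal(\bar{k}/k)\rightarrow\Lambda$. In particular, when $G$ is adjoint, the canonical model is the only one.
\item Theorem \ref{shimura} applies to whatever descent systems exist over a field not containing $E$. It does not say which of these fields carry one.
\end{enumerate}
\end{remark}

\section*{References}

Bass, H., and Lubotzky, A., Automorphisms of groups and of schemes of finite type, Israel J. Math. 44, 1--22, 1983.

Chatzidakis, Z., and Hrushovski, E., Model theory of difference fields, Trans. Amer. Math. Soc. 351, 2997--3071, 1999.

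Chevalley, C., Deux th\'{e}or\`{e}mes d'arithm\'{e}tique, J. Math. Soc. Japan 3, 36--44, 1951.

Chung, N.-P., and Jiang, Y., Continuous cocycle superrigidity for shifts and groups with one end, Math. Ann. 368, 1109--1132, 2017.

Deligne, P., Travaux de Shimura, S\'{e}minaire Bourbaki, Exp. 389, Lecture Notes in Math. 244, Springer, 123--165, 1971.

Deligne, P., Vari\'{e}t\'{e}s de Shimura: interpr\'{e}tation modulaire, et techniques de construction de mod\`{e}les canoniques, Proc. Sympos. Pure Math. 33, Part 2, 247--290, 1979.

Dixon, J.D., Neumann, P.M., and Thomas, S., Subgroups of small index in infinite symmetric groups, Bull. London Math. Soc. 18, 580--586, 1986.

EGA IV: Grothendieck, A., \'{E}l\'{e}ments de g\'{e}om\'{e}trie alg\'{e}brique IV, troisi\`{e}me partie, Publ. Math. IH\'{E}S 28, 1966.

Higman, G., A finitely generated infinite simple group, J. London Math. Soc. 26, 61--64, 1951.

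Lascar, D., Les automorphismes d'un ensemble fortement minimal, J. Symbolic Logic 57, 238--251, 1992.

Lascar, D., The group of automorphisms of the field of complex numbers leaving fixed the algebraic numbers is simple, in Model Theory of Groups and Automorphism Groups, London Math. Soc. Lecture Note Ser. 244, 110--114, 1997.

Lascar, D., and Shelah, S., Uncountable saturated structures have the small index property, Bull. London Math. Soc. 25, 125--131, 1993.

Milne, J.S., The action of an automorphism of $\CC$ on a Shimura variety and its special points, Progr. Math. 35, Birkh\"{a}user, 239--265, 1983.

Milne, J.S., Descent for Shimura varieties, Michigan Math. J. 46, 203--208, 1999; arXiv:alg-geom/9712031.

Milne, J.S., Descent for algebraic schemes, arXiv:2406.05550, 2024.

Milne, J.S., and Shih, K-y., Automorphism groups of Shimura varieties and reciprocity laws, Amer. J. Math. 103, 911--935, 1981.

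Moonen, B., Models of Shimura varieties in mixed characteristics, in Galois Representations in Arithmetic Algebraic Geometry, Cambridge University Press, 267--350, 1998.

Rovinsky, M., Representations of field automorphism groups, arXiv:math/0507388, 2005.

Schmidt, K., The cohomology of higher-dimensional shifts of finite type, Pacific J. Math. 170, 237--269, 1995.

Weil, A., The field of definition of a variety, Amer. J. Math. 78, 509--524, 1956.

Whaples, G., Algebraic extensions of arbitrary fields, Duke Math. J. 24, 201--204, 1957.

\end{document}
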